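# A sharp speed limit for slowing, stopping and reversing quantum droplets in external harmonic confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a time-modulated harmonic trap can change the velocity of a one-dimensional quantum droplet while leaving it intact. The droplet obeys the extended Gross–Pitaevskii equation, and its excitation energy must stay below $\varepsilon$ and end below $\delta$. For constant interactions and $\varepsilon^{3/2}\lesssim\delta\le\varepsilon\ll1$, we prove that the least time needed to multiply the velocity by $\sigma$ is $\tau_\sigma(\chi/\varepsilon)^{1/4}$ plus a delay of exact order $\ln(\varepsilon/\delta)$, up to a bounded error. Here $\chi$ is a static susceptibility and $\tau_\sigma$ is elementary: $\pi/2$ for stopping and $\pi/2+\ln(1+\sqrt2)$ for reversing. The lower bound covers arbitrarily strong and rapid modulations, and the upper bound comes from explicit protocols. We also find the sharp leading term when both interactions can be modulated. No ansatz for the wavefunction is made.

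## I. Introduction

Quantum droplets (QDs) are self-bound states of Bose mixtures in which mean-field forces are balanced by quantum fluctuations [1–3]. In one dimension (1D) they are described by an extended Gross–Pitaevskii equation (eGPE) with quadratic attraction and cubic repulsion [4,5]. Since a droplet needs no axial confinement, an axial trap can be used to steer it.

Following work on soliton speed management [6], Das and Nath [7] constructed exact self-similar QDs that slow down, stop or reverse in a modulated parabolic trap. As in other scale-invariant protocols [8], the interactions must vary in step with the trap. In their solutions the width of the droplet is proportional to its distance from the trap centre. This leaves open how fast the velocity can be changed if the droplet is to keep its shape, particularly at constant interactions.

Related work treats other constraints. Variational shortcuts have been designed for reshaping condensates [9] and, recently, QDs [10]. Solitary waves are known to follow Newton's law in slowly varying potentials [11,12], but these theorems give no optimal times. Without a constraint on the intermediate states, some nonlinear Schrödinger equations can be controlled in arbitrarily short time [13,14]. The closest precedents concern a particle or condensate carried by a rigid harmonic trap. There a bound on the transient energy gives a duration proportional to $\varepsilon^{-1/4}$, with a bang-bang optimum [15–17]. That problem reduces exactly to one oscillator. A modulated trap instead couples a droplet to infinitely many internal modes, including a continuum of emitted atoms.

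Here we solve the constrained problem asymptotically for the full eGPE. We show that on a nearly unexcited droplet every modulation, however violent, acts like a trap of bounded curvature. We also show that emission into the continuum makes switching off the trap cost a logarithmic time.

Section II gives the model and the theorem. Section III constructs the protocols, and Section IV proves the lower bounds. Section V proves that the droplet is stable under the protocols of Section III. Section VI concludes.

## II. Analytical model and framework

We use the model of Ref. [7] without gain or loss:

$$
i\psi_t=-\tfrac12\psi_{xx}+\tfrac12M(t)x^2\psi-\gamma_1(t)|\psi|\psi+\gamma_2(t)|\psi|^2\psi. \tag{1}
$$

With *fixed couplings*, $\gamma_1=\gamma_2=1$ and $M$ is the only control. With *tunable couplings*, all three functions are controls. Controls are real and piecewise continuous, with no restriction on size or sign. Solutions are continuous in time with $\psi\in H^1$ and $x\psi\in L^2$. Standard theory gives uniqueness, and existence while these norms stay bounded [18]. The energy and momentum identities below extend to such solutions by the usual regularization.

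The free droplet for $\gamma_1=\gamma_2=1$ is $e^{-i\mu t}\phi$, with $\mu=-\kappa^2/2$ and [4,5]

$$
\phi=\frac{\kappa\sinh\Delta}{\cosh\Delta+\cosh\kappa x},\qquad \kappa=\tfrac23\tanh\Delta,\qquad N=\int\phi^2=\tfrac43(\Delta-\tanh\Delta). \tag{2}
$$

Initially this droplet is at $l_0$ with velocity $v_0\ne0$. The centre of mass separates exactly [19]:

$$
\psi=e^{iv(x-l/2)}u(x-l,t),\qquad \ddot l+Ml=0,\qquad v=\dot l. \tag{3}
$$

Here $u$ is the even solution of Eq. (1) with $u(0)=\phi$. The excitation energy is

$$
\mathcal E(t)=E[u(t)]-E[\phi],\qquad E[u]=\int\left(\tfrac12|u_x|^2-\tfrac23|u|^3+\tfrac12|u|^4\right)dx.
$$

It is the excess internal energy that would remain if the protocol were aborted at time $t$. We define $T_{\min}$ as the infimum of the durations $T$ of protocols with

$$
v(T)=\sigma v_0,\qquad \max_{0\le t\le T}\mathcal E(t)\le\varepsilon,\qquad \mathcal E(T)\le\delta. \tag{4}
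$$

Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. The positive constants $c,C$, and those in $O(\cdot)$, depend only on $N$, $\sigma$ and $l_0/v_0$.

### A. Static response

Put $H_0=-\frac12\partial_x^2-\mu$ and $L_\pm=H_0+V_\pm$, where $V_+=-2\phi+3\phi^2$ and $V_-=-\phi+\phi^2$. For $\eta=\eta_1+i\eta_2$ let

$$
Q(\eta)=\langle\eta_1,L_+\eta_1\rangle+\langle\eta_2,L_-\eta_2\rangle,
$$

and let $Q(\cdot,\cdot)$ be the associated real bilinear form. Let $\Pi$ be the orthogonal projection onto $\phi^\perp$, and $\mathcal Z$ the space of even $H^1$ functions in $\phi^\perp$.

The operator $L_-$ has ground state $\phi$ with eigenvalue zero. The kernel of $L_+$ is spanned by the odd function $\phi'$, which has one node, so $L_+$ has one negative eigenvalue. Moreover $L_+\partial_\mu\phi=\phi$ and $\langle\phi,\partial_\mu\phi\rangle=-\frac34\sinh2\Delta<0$. By the Vakhitov–Kolokolov–Weinstein criterion [20], these facts imply that $Q^{1/2}$ is equivalent to the $H^1$ norm on $\mathcal Z$.

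Choose $\theta(t)$ so that $\langle\phi,e^{i\theta}u\rangle>0$. Conservation of $N$ and Taylor expansion give

$$
e^{i\theta}u=\beta\phi+\eta,\quad \eta\in\mathcal Z,\quad \beta=1+O(\|\eta\|^2),\quad \mathcal E=Q(\eta)+O(\|\eta\|_{H^1}^3). \tag{5}
$$

The controls $(M_0,M_1,M_2)=(M,1-\gamma_1,\gamma_2-1)$ multiply the potentials $(W_0,W_1,W_2)=(x^2/2,|u|,|u|^2)$. Their static responses are the real functions $\zeta_j\in\mathcal Z$ that solve

$$
\Pi L_+\zeta_j=-\Pi\big(W_j(\phi)\phi\big). \tag{6}
$$

They are linearly independent because $1,x^2,\phi,\phi^2$ are. Set

$$
\zeta=\zeta_0+c_1\zeta_1+c_2\zeta_2,\qquad \chi=Q(\zeta)>0,\qquad \Omega=(\varepsilon/\chi)^{1/4}.
$$

For fixed couplings we take $c_1=c_2=0$ and write $\chi=\chi_{\rm fix}$. For tunable couplings we choose $c_1,c_2$ to minimize $Q(\zeta)$ and write $\chi=\chi_{\rm tun}$.

These functions are explicit. Let $\Xi(x)=\int_0^x(y^2-x_0^2)\phi\phi'\,dy$, with $x_0^2$ fixed by $\Xi(\infty)=0$, and let $\Gamma=\int_0^x\Xi/\phi'^2$. Then $L_+(\phi'\Gamma)=-\frac12(x^2-x_0^2)\phi$. Adding a multiple of $\partial_\mu\phi$ to make $\phi'\Gamma$ orthogonal to $\phi$ gives $\zeta_0$, and hence

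$$
\chi_{\rm fix}=\int_0^\infty\frac{\Xi^2}{\phi'^2}dx+\frac{4}{3\sinh2\Delta}\left(\int_0^\infty\frac{\phi^2\,\Xi}{\phi'^2}dx\right)^2. \tag{7}
$$

The operator $L_+$ maps the span of $\phi,x\phi',\partial_\mu\phi$ onto that of $\phi,\phi^2,\phi^3$, so $\zeta_1,\zeta_2$ lie in the former span. With $\Lambda=x\partial_x+\frac12$, it also follows that $\Lambda\phi$ is a combination of $\zeta_1,\zeta_2$. Since $Q(\zeta_0,\Lambda\phi)=\frac12\int x^2\phi^2\neq0$, we have $\chi_{\rm tun}<\chi_{\rm fix}$.

These formulas and the bound $\phi(x+y)\le Ce^{-\kappa y}\phi(x)$ for $x,y\ge0$ show that $\zeta_j/\phi$ and

$$
w_j=2\phi^{-2}\int_0^x\phi\zeta_j=-2\phi^{-2}\int_x^\infty\phi\zeta_j \tag{8}
$$

are smooth, with all derivatives polynomially bounded.

### B. Main result

Define

$$
\tau_\sigma=\begin{cases}\operatorname{arcosh}\sigma,&\sigma>1,\\ \arccos\sigma,&0\le\sigma<1,\\ \pi/2+\operatorname{arsinh}|\sigma|,&\sigma<0.\end{cases}
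$$

**Theorem.** *Fix $N>0$, $l_0$, $v_0\ne0$ and $\sigma\ne1$. There are $c,C>0$ and $K\ge1$ such that the following holds for all small $\varepsilon$ and all $\delta\in[K\varepsilon^{3/2},\varepsilon]$. For fixed couplings,*

$$
c\ln\frac\varepsilon\delta-C\le T_{\min}-\tau_\sigma\left(\frac{\chi_{\rm fix}}{\varepsilon}\right)^{1/4}\le C\ln\frac\varepsilon\delta+C. \tag{9}
$$

*For tunable couplings,*

$$
-C\le T_{\min}-\tau_\sigma\left(\frac{\chi_{\rm tun}}{\varepsilon}\right)^{1/4}\le C\ln\frac\varepsilon\delta+C. \tag{10}
$$

The theorem also applies to droplets whose width changes, as in Ref. [7]. Let $A(t)>0$ be $C^2$, with $A=1$ and $\dot A=0$ at $t=0,T$. The lens transformation

$$
\psi=\sqrt A\,e^{-i\dot Ax^2/2A}\,\tilde\psi(Ax,\tilde t),\qquad d\tilde t=A^2dt,
$$

turns Eq. (1) into the same equation with controls $A^{-3}(\partial_t^2+M)A^{-1}$, $A^{-3/2}\gamma_1$ and $A^{-1}\gamma_2$. It leaves the initial and final states unchanged. If $v(T)=\sigma v_0$ and the excitation of $\tilde\psi$ stays below $\varepsilon$, Eq. (10) gives

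$$
\int_0^TA^2dt\ge\tau_\sigma(\chi_{\rm tun}/\varepsilon)^{1/4}-C.
$$

For an exactly self-similar droplet this excitation vanishes, and $\varepsilon$ can be taken to zero. Thus no self-similar protocol can restore the original droplet with a different velocity.

### C. Motion under a bounded curvature

We use the scaled variables $s=\Omega t$, $S=\Omega T$ and $X=\Omega l/v_0$. If $X''=-nX$ and $q''=-\tilde nq$, then

$$
(X'q-Xq')'=(\tilde n-n)Xq. \tag{11}
$$

The next lemma is an elementary case of bang-bang control of a parametric oscillator (compare Ref. [21]).

**Lemma 1.** *Let $X''=-nX$ with $|n|\le1$, $X(0)=0$ and $X'(0)=1$. Then $y_-(S)\le X'(S)\le y_+(S)$. Here $y_+(S)=\cosh S$, while $y_-(S)=\cos S$ for $S\le\pi/2$ and $y_-(S)=-\sinh(S-\pi/2)$ otherwise.*

*Proof.* Iterating the integral equation gives $|X|\le\sinh s$ and $|X'|\le\cosh s$. By Sturm comparison, $X>0$ on $(0,\pi)$.

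Suppose $X(S)\ge0$. Put $S_0=\max(0,S-\pi/2)$, and take the least $s_0\ge S_0$ with $X\ge0$ on $[s_0,S]$. Equation (11) with $q=\cos(S-s)$ gives

$$
X'(S)\ge X'(s_0)\cos(S-s_0)-X(s_0)\sin(S-s_0).
$$

If $s_0=S_0$, the right side is at least $y_-(S)$. Otherwise $X(s_0)=0$, $X'(s_0)>0$ and $S\ge\pi$, so $X'(S)\ge0>y_-(S)$.

Suppose $X(S)<0$, and let $s_0\ge\pi$ be the last zero of $X$ before $S$. Then $X'(s_0)<0$, and the first case gives $|X'(s_0)|\le\sinh(s_0-\pi/2)$. Hence $|X'(S)|\le\sinh(s_0-\pi/2)\cosh(S-s_0)\le\sinh(S-\pi/2)$. ∎

Write $y=y_-$ if $\sigma<1$ and $y=y_+$ if $\sigma>1$. Then $y$ is strictly monotone, $y(\tau_\sigma)=\sigma$ and $y'(\tau_\sigma)\neq0$.

## III. Slowing, stopping and reversing of quantum droplets

### A. Choice of the trap

The bounds of Lemma 1 are attained by the following curvatures $M=\Omega^2n_*$.

- *Slowing and stopping* ($0\le\sigma<1$): a regular trap, $n_*=1$.
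- *Reversing* ($\sigma<0$): an expulsive trap, $n_*=-1$, until $s_*=\operatorname{arsinh}|\sigma|$, and then a regular trap, $n_*=1$.
- *Speeding up* ($\sigma>1$): an expulsive trap, $n_*=-1$.

In each case the solution $X_*$ has $X_*'(\tau_\sigma)=\sigma$ and $X_*''(\tau_\sigma)\ne0$. Full reversal takes the scaled time $\tau_{-1}\approx2.45$, compared with $\pi$ in a static regular trap.

### B. Switching without overshoot

Abrupt switching would excite the droplet, so we use ramps. The internal dynamics linearized about $\phi$ is generated by

$$
\mathcal L\eta=-i\Pi(L_+\eta_1+iL_-\eta_2).
$$

This is a bounded perturbation of $-iH_0$. It generates a group on $\mathcal Z$ that preserves $Q$, and coercivity makes $\mathcal L^{-1}$ bounded. We take $M_j=c_jM$ for $j=1,2$. By Eq. (6), the linearized equation is then

$$
\dot\xi=\mathcal L(\xi-M\zeta). \tag{12}
$$

Fix $h=4\|\mathcal L^{-1}\|$, with operator norms taken with respect to $Q^{1/2}$. Then

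$$
\mathcal A=\frac1h\int_0^he^{-t\mathcal L}dt=\frac1h\mathcal L^{-1}(1-e^{-h\mathcal L})
$$

has norm at most $1/2$. Let $\varrho_p$ be the $p$-fold convolution of the uniform probability density on $[0,h]$. Such filters are familiar from vibration suppression [22]. Rising and falling ramps of order $p$ are defined on $0\le t\le ph$ by $M=M_*\int_0^t\varrho_p$ and $M=M_*\int_t^{ph}\varrho_p$. For these ramps Eq. (12) has the respective solutions

$$
\begin{aligned}
\xi_\uparrow&=M(t)\zeta+M_*\int_t^{ph}\varrho_p(t')e^{(t-t')\mathcal L}\zeta\,dt',\\
\xi_\downarrow&=M(t)\zeta+M_*\int_0^{t}\varrho_p(t')e^{(t-t')\mathcal L}\zeta\,dt'.
\end{aligned}\tag{13}
$$

The first runs from $M_*\mathcal A^p\zeta$ to $M_*\zeta$, and the second from $M_*\zeta$ to $M_*e^{ph\mathcal L}\mathcal A^p\zeta$. In both, $\xi/M_*$ is a convex combination of points of the orbit $e^{t\mathcal L}\zeta$. Therefore

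$$
Q(\xi)\le\chi M_*^2\ \text{ throughout},\qquad Q(\xi_\uparrow(0)),\,Q(\xi_\downarrow(ph))\le4^{-p}\chi M_*^2. \tag{14}
$$

We replace each constant piece of $n_*$ by a rising ramp, a plateau at $M_*=\pm\Omega^2(1-K_1\Omega)$, and a falling ramp. The constant $K_1$ is fixed in Section V. The last ramp has order $p=1+\lceil\frac12\log_2(\varepsilon/\delta)\rceil$. All others have order $\lceil\log_2(1/\Omega)\rceil$.

### C. The final velocity

Let the scaled duration vary in $|S-\tau_\sigma|\le K_2\Omega p$ by changing the length of the last plateau. Apply Eq. (11) with $n=M/\Omega^2$, $\tilde n=n_*$, $q(S)=1$ and $q'(S)=0$. Since $X(0)=O(\Omega)$,

$$
v(T)/v_0=X_*'(S)+\int_0^S(n_*-n)Xq\,ds+O(\Omega).
$$

The plateaus contribute $O(\Omega)$ to the integral, and the last ramp contributes $O(\Omega p)$. The other ramps contribute $O(\Omega^2\ln^2\Omega)$. Indeed, $X=O(\Omega|\ln\Omega|)$ on the first ramp, and $q=O(\Omega|\ln\Omega|)$ on the ramps next to $s_*=\tau_\sigma-\pi/2$. Hence

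$$
v(T)/v_0=\sigma+X_*''(\tau_\sigma)(S-\tau_\sigma)+O(\Omega p),
$$

where the error constant is independent of $K_2$ once $\varepsilon$ is small. For large $K_2$, the intermediate value theorem gives an $S$ with $v(T)=\sigma v_0$ exactly. The duration is at most $\tau_\sigma/\Omega+K_2p$, as Eqs. (9) and (10) require. The energy conditions are verified in Section V.

## IV. Speed limit for an arbitrary parabolic trap

Consider any protocol satisfying (4). We may assume $T\le\tau_\sigma/\Omega+\ln(1/\varepsilon)$, since otherwise the lower bounds already hold. Equation (5), coercivity and continuity from $\eta(0)=0$ give

$$
\|\eta\|_{H^1}=O(\Omega^2),\qquad Q(\eta)\le\varepsilon\,[1+O(\Omega^2)].
$$

Let $n(t)$ be the point of $[-1,1]$ nearest to $Q(\zeta,\eta)/(\chi\Omega^2)$. By the Cauchy–Schwarz inequality these two numbers differ by $O(\Omega^2)$.

### A. Effective curvature

**Lemma 2.** *One can write $M=m-\dot g$, with $g$ absolutely continuous and*

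$$
m=\Omega^2n+O(\Omega^3),\qquad |g|\le C\|\eta_2\|_{H^1}+C\Omega^3. \tag{15}
$$

*Proof.* Cut off the fields $w_j$ of Eq. (8) smoothly at $|x|\sim\ell=\ln^2\varepsilon$. They and their first three derivatives are then $O(\ell^C)$. The resulting changes in integrals containing $\phi$ are smaller than any power of $\varepsilon$. For fixed couplings only the index $0$ is used.

Let $J=\operatorname{Im}(\bar uu_x)$ and $P_j=\int w_jJ$. The local momentum law for Eq. (1) gives

$$
\dot P_j=F_j-\sum_kB_{jk}M_k, \tag{16}
$$

where

$$
F_j=\int w_j'\left(|u_x|^2-\tfrac13|u|^3+\tfrac12|u|^4\right)-\tfrac14\int w_j'''|u|^2,\qquad B_{jk}=\int w_j|u|^2\partial_xW_k.
$$

For smooth $u$, $F_j$ is the derivative of $E[u]-\mu\|u\|^2$ in the direction $w_ju_x+\frac12w_j'u$. At $u=\phi$ that functional is stationary, and the direction is $\zeta_j$ by Eq. (8). Expanding about $\phi$, and using Eq. (6) for $B$, we find

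$$
F_j=2Q(\zeta_j,\eta)+O(\ell^C\Omega^4),\qquad B_{jk}=2Q(\zeta_j,\zeta_k)+O(\ell^C\Omega^2),
$$

and $|P_j|\le C\|\eta_2\|_{H^1}+O(\ell^C\Omega^4)$. In particular $B^{-1}$ is bounded.

The matrix $B$ depends only on the density, so its time derivative contains no control. The continuity equation gives

$$
\dot B_{j0}=\int J(xw_j)',\qquad \dot B_{j1}=-\tfrac12\int J(w_j'|u|)',\qquad \dot B_{j2}=-\int J(w_j'|u|^2)'.
$$

These are $O(\ell^C\Omega^2)$ because $\|J\|=O(\Omega^2)$. Solving Eq. (16) gives $M=m-\dot g$ with

$$
g=(B^{-1}P)_0,\qquad m=\big(B^{-1}F-B^{-1}\dot BB^{-1}P\big)_0.
$$

Up to $O(\ell^C\Omega^4)$, $m$ is the coefficient of $\zeta_0$ in the $Q$-orthogonal projection of $\eta$ onto the span of the $\zeta_j$. That coefficient is $Q(\zeta,\eta)/\chi$. ∎

### B. Bound on the duration

Put $\tilde X=\Omega l/v_0$ and $\tilde Y=(v-gl)/v_0$. This substitution, a Goh transformation [23], removes $\dot g$ from Eq. (3):

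$$
\tilde X'=\tilde Y+\frac g\Omega\tilde X,\qquad \tilde Y'=-\frac{m+g^2}{\Omega^2}\tilde X-\frac g\Omega\tilde Y.
$$

Let $X$ be the solution in Lemma 1 for the function $n$ above. By Eq. (15) and Gronwall's inequality, $(\tilde X,\tilde Y)=(X,X')+O(\Omega)$. Thus $X'(S)=\sigma+O(\Omega)$, and Lemma 1 gives $S\ge\tau_\sigma-C\Omega$. Equivalently,

$$
T\ge\tau_\sigma/\Omega-C. \tag{17}
$$

This proves the lower bound in Eq. (10). For the rest of this section the couplings are fixed.

We next show that a nearly optimal protocol keeps the droplet almost fully deformed until just before the end. We know that $S=\tau_\sigma+o(1)$. For a small fixed $s_1>0$, Lemma 1 and $y'(\tau_\sigma)\ne0$ give

$$
cs_1-o(1)\le|X'(S-s_1)-X'(S)|\le s_1|X(S)|+Cs_1^2.
$$

Hence $|X(S)|$ is bounded below by a positive constant. Define

$$
\varsigma=\operatorname{sign}[(1-\sigma)X(S)],\quad d=1-\varsigma n\ge0,\quad T_1=\Omega^{-1/8},\quad D=1+\int_{T-T_1}^Td(t)\,dt.
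$$

Replace $n$ by $\varsigma$ on $[T-T_1,T]$. By Eq. (11), this moves $X'(S)$ towards the bound $y(S)$ by at least $c\Omega(D-1)$. Lemma 1 still applies after the replacement, so $c\Omega(D-1)\le|y(S)-\sigma|+C\Omega$. Together with Eq. (17), this gives

$$
D\le C(T-\tau_\sigma/\Omega)+C'. \tag{18}
$$

Expanding the quadratic form also gives

$$
Q(\eta-\varsigma\Omega^2\zeta)\le2\varepsilon d+O(\varepsilon\Omega^2). \tag{19}
$$

It remains to prove that $D\ge c\ln(\varepsilon/\delta)-C$.

### C. Coupling to the continuum

**Lemma 3.** *For $\nu$ in some compact interval $I\subset(\kappa^2/2,\infty)$ of positive length, there are even complex solutions of $L_+a=\nu b$, $L_-b=\nu a$ with the following properties. They and their first derivatives are uniformly bounded. The coupling $\alpha(\nu)=\frac12\int x^2\phi\,a$ is bounded away from zero. For compactly supported $f\in L^2$,*

$$
\int_I\left(\Big|\int af\Big|^2+\Big|\int bf\Big|^2\right)d\nu\le C\|f\|^2. \tag{20}
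$$

*Proof.* Write $\nu=(k^2+\kappa^2)/2$ and $k_1=\sqrt{k^2+2\kappa^2}$, and set $\frac12(a+b,a-b)=(\cos kx,0)+\Phi$. We solve the Lippmann–Schwinger equation

$$
\Phi=-R_kV\,[(\cos kx,0)+\Phi],\qquad R_k(x,x')=\operatorname{diag}\left(\frac ike^{ik|x-x'|},\frac1{k_1}e^{-k_1|x-x'|}\right).
$$

The matrix $V$ has diagonal entries $(V_++V_-)/2$ and off-diagonal entries $(V_+-V_-)/2$, all $O(e^{-\kappa|x|})$.

We work with even continuous functions in the norm $\sup e^{-\kappa|x|/2}|\Phi|$. On the connected domain $-\kappa/4<\operatorname{Im}k<\kappa$, $k\ne0$, the source term is analytic, and $R_kV$ is compact and analytic. Its norm tends to zero as $k\to+\infty$. By the analytic Fredholm theorem, $\Phi$ and $\alpha$ are meromorphic in $k$.

To see that $\alpha\not\equiv0$, take $k=i\kappa'$ away from the poles and let $\kappa'\uparrow\kappa$, so that $\nu\downarrow0$. Then $a=\cosh\kappa'x+a_1$ and $b=\cosh\kappa'x+b_1$, where $a_1,b_1\in H^2$ satisfy

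$$
L_+a_1-\nu b_1=-V_+\cosh\kappa'x,\qquad L_-b_1-\nu a_1=-V_-\cosh\kappa'x.
$$

The right sides have norm $O(\nu^{-1/2})$. Pairing the second equation with $\phi$ gives $\langle\phi,a_1\rangle=O(\nu^{-3/2})$. Applying $\Pi$ to both equations and inverting $\Pi L_\pm\Pi$ then gives $\|a_1\|=O(\nu^{-3/2})$. On the other hand, $\int x^2\phi\cosh\kappa'x\ge c\nu^{-3}$. Thus $\alpha\not\equiv0$.

Choose a compact interval of positive $k$ that avoids the zeros of $\alpha$ and the poles of $\Phi$. There the integral equation shows that $a$ and $b$ are combinations of $e^{\pm ik|x|}$ with bounded coefficients, plus $O(e^{-\kappa|x|/2})$. It also bounds their derivatives. Plancherel's theorem gives Eq. (20). ∎

Integration by parts, Eq. (6) and the identity $L_-(x^2\phi/2)=-\Lambda\phi$ give

$$
\int a\phi=0,\qquad \int b\,\zeta=-\frac\alpha\nu,\qquad \int b\,\Lambda\phi=-\nu\alpha. \tag{21}
$$

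### D. The logarithmic delay

Reverse time by $u(t)\to\bar u(T-t)$ and $g(t)\to-g(T-t)$. The final window becomes $[0,T_1]$, and $\|\eta(0)\|_{H^1}\le C\sqrt\delta$.

To remove the unbounded part of $M$, define $\xi=\xi_1+i\xi_2$ by

$$
\phi+\xi=e^{i\tilde\theta}e^{-igx^2/2}u,\qquad \langle\phi,\phi+\xi\rangle>0.
$$

Then $\tilde\theta-\theta=O(|g|)$. Multiplication by $e^{i(\tilde\theta-\theta)-igx^2/2}$ preserves the $L^2$ norm and changes $\phi$ and $\zeta$ by $O(|g|)$. Equations (15) and (19) therefore give

$$
|g|+\|\xi-\varsigma\Omega^2\zeta\|\le C\Omega^2(\sqrt d+\Omega),\qquad \|\xi(0)\|\le C\sqrt\delta. \tag{22}
$$

With $f(z)=-|z|z+|z|^2z$ and $\lambda=d\tilde\theta/dt-\mu$, Eq. (1) becomes

$$
i\xi_t=\left[H_0-ig\Lambda+\tfrac12(m+g^2)x^2-\lambda\right](\phi+\xi)+f(\phi+\xi).
$$

Pairing with $\phi$ and taking the real part shows that $\lambda=O(\Omega^2)$. Hence

$$
i\xi_t=L_+\xi_1+iL_-\xi_2+(\tfrac12mx^2-\lambda)\phi-ig\Lambda\phi+r,
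$$

where $r=(-ig\Lambda+\frac12mx^2-\lambda)\xi+\frac12g^2x^2(\phi+\xi)+O(|\xi|^2)$.

Let $\vartheta$ be a smooth compactly supported cutoff equal to one near the origin. With $R=\Omega^{-1/2}$, define the radiation amplitude

$$
z_\nu(t)=\frac1{\varsigma\Omega^2}\int\vartheta(x/R)\,(b\,\xi_1+ia\,\xi_2)\,dx.
$$

In $\dot z_\nu$, commuting $L_\pm$ with the cutoff costs $O(R^{-1/2})$. The remainder $r$ contributes $O(\Omega^2R^{5/2})$, after $\Lambda$ is moved onto the test function. Put $\tilde g=g/(\varsigma\Omega^2)$. Using Eq. (21) and $m/(\varsigma\Omega^2)=1-d+O(\Omega)$, we obtain

$$
\dot z_\nu=-i\nu\left(z_\nu+\frac\alpha\nu\right)+\alpha\,(id+\nu\tilde g)+O(\Omega^{1/4}).
$$

Choose $t_1\in[0,T_1]$ with $d(t_1)\le D/T_1$. Integration gives

$$
e^{i\nu t_1}\left(z_\nu(t_1)+\frac\alpha\nu\right)-z_\nu(0)=\frac\alpha\nu G(\nu)+O(\Omega^{1/8}),
$$

where

$$
G(\nu)=1+\int_0^{t_1}e^{i\nu t}\big[i\nu\,d(t)+\nu^2\tilde g(t)\big]dt.
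$$

Equations (20)–(22) bound the left side in $L^2(I)$. Since $\delta/\varepsilon\ge c\Omega^2$,

$$
\|G\|_{L^2(I)}\le C\left(\sqrt{\delta/\varepsilon}+\sqrt{D/T_1}+\Omega^{1/8}\right)\le C\sqrt D\,(\delta/\varepsilon)^{1/32}. \tag{23}
$$

We now use the classical logarithmic-integral argument [24]. The function $G$ is entire and polynomially bounded in the upper half-plane. Hence, for $\omega>0$,

$$
\ln|G(i\omega)|\le\int\mathcal P\ln|G|\,d\nu,\qquad \mathcal P(\nu)=\frac{\omega}{\pi(\nu^2+\omega^2)}.
$$

Equation (22) gives $\int_0^{t_1}\tilde g^2\le CD$. Take $\omega=\omega_0/D$ with a small constant $\omega_0$. Then

$$
|G(i\omega)-1|\le\omega D+C\omega^{3/2}\sqrt D\le\tfrac12.
$$

For real $\nu$, put $\hat g=\int_0^{t_1}e^{i\nu t}\tilde g\,dt$. We have $|G|\le(1+D|\nu|)^2(1+|\hat g|/D^2)$, and both $\|\mathcal P\|$ and $\|\hat g\|$ are $O(\sqrt D)$. So the positive part of $\ln|G|$ has a bounded integral against $\mathcal P$. Because $|G(i\omega)|\ge\frac12$, the same is true of the negative part.

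On $I$ we have $\mathcal P\ge c/D$, and therefore $-\int_I\ln|G|\le CD$. Jensen's inequality and Eq. (23) now give

$$
\tfrac1{32}\ln(\varepsilon/\delta)-\tfrac12\ln D-C\le CD.
$$

Thus $D\ge c\ln(\varepsilon/\delta)-C$. With Eq. (18), this proves the lower bound in Eq. (9).

## V. Stability analysis

We return to the protocols of Section III and verify the energy conditions for the nonlinear equation. We take $\varepsilon$ so small that $K_1\Omega\le\frac12$ and $\Omega T\le\tau_\sigma+1$. The constants below are then independent of $K_1$ and $K_2$. Because the trap can be expulsive, we use the weighted norm

$$
\|\eta\|_\Omega=\|\eta\|_{H^1}+\Omega\|x\eta\|.
$$

Comparison with a linear response by an energy estimate is standard in soliton dynamics [11,12].

*The linear response.* Let $\xi$ now be given by Eq. (13) on the ramps and by $M_*\zeta$ on the plateaus. Since $\zeta$ is a Schwartz function and $\mathcal L$ commutes with its group, every Sobolev norm of $e^{t\mathcal L}\zeta$ is bounded in time. The operator $\mathcal L+iH_0$ consists of rapidly decaying potentials and a finite-rank term. Commuting $x^k$ with $H_0$ and using induction on $k$ therefore gives

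$$
\|x^k\partial_x^je^{t\mathcal L}\zeta\|\le C_{jk}(1+|t|)^k.
$$

It follows that $\|\xi\|_\Omega=O(\Omega^2)$. Also, $\|Mx^2\xi\|_\Omega$ is $O(\Omega^4)$ on the plateaus and $O(\Omega^4|\ln\Omega|^3)$ on the ramps.

The function $\xi$ jumps only at $t=0$, where we compare it with $\eta(0)=0$, and between two adjacent ramps. By Eq. (14) and $\|x\xi\|^2\le\|\xi\|\,\|x^2\xi\|$, each jump is $O(\Omega^3)$ in $\|\cdot\|_\Omega$.

*The nonlinear remainder.* Put $\rho=\eta-\xi$, and work on a time interval where $\|\rho\|_\Omega\le\Omega^2$. Pairing the equation for $e^{i\theta}u$ with $\phi$ gives $\dot\theta-\mu=O(\Omega^2)$. Applying $\Pi$ gives

$$
\dot\eta=\mathcal L(\eta-M\zeta)-\tfrac i2Mx^2\eta+r,\qquad \|r\|_\Omega\le C\Omega^4. \tag{24}
$$

Each term in $r$ is at least quadratic in quantities of size $O(\Omega^2)$. The only one that needs comment is

$$
r_0=f(\phi+\tilde\eta)-f(\phi)-Df(\phi)\tilde\eta,\qquad \tilde\eta=\eta+(\beta-1)\phi,
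$$

because $f$ is not smooth at zero. On bounded sets $Df$ is Lipschitz and $D^3f(z)=O(1/|z|)$. Treating $|\tilde\eta|\le\phi/2$ and $|\tilde\eta|>\phi/2$ separately gives

$$
|r_0|\le C|\tilde\eta|^2,\qquad |\partial_xr_0|\le C|\tilde\eta||\tilde\eta_x|+C|\tilde\eta|^2|\phi'|/\phi.
$$

Since $|\phi'|\le\kappa\phi$, we obtain $\|r_0\|_\Omega\le C\Omega^4$.

*The energy estimate.* Subtract Eq. (12) from Eq. (24), and put $U=[Q(\rho)+\Omega^2\|x\rho\|^2]^{1/2}$. This is equivalent to $\|\rho\|_\Omega$ because $\rho\in\mathcal Z$. The generator $\mathcal L$ conserves $Q(\rho)$ and changes $\|x\rho\|$ at a rate at most $C\|\rho\|_{H^1}$. The trap term conserves $\|x\rho\|$, and

$$
|MQ(\rho,ix^2\rho)|\le C\Omega^2\big(\|x\rho\|\,\|\rho_x\|+\|\rho\|^2\big)\le C\Omega U^2.
$$

Between the jumps of $\xi$ we therefore have

$$
\dot U\le C\Omega U+C\Omega^4+C\|Mx^2\xi\|_\Omega.
$$

The protocol lasts $O(1/\Omega)$ and the ramps last $O(|\ln\Omega|)$. Gronwall's inequality, with the jumps included, gives $U\le C\Omega^3$. For small $\varepsilon$ this improves the assumed bound on $\rho$, so the estimate holds on all of $[0,T]$.

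Equations (5) and (14) now give a constant $C_1$ such that

$$
\mathcal E(t)\le\left[\sqrt\varepsilon\,(1-K_1\Omega)+C_1\Omega^3\right]^2,\qquad \mathcal E(T)\le\left[\tfrac12\sqrt\delta+C_1\Omega^3\right]^2.
$$

Choose $K_1=C_1/\sqrt\chi$ and $K=\max(1,4C_1^2\chi^{-3/2})$. Then $\mathcal E(t)\le\varepsilon$ and $\mathcal E(T)\le\delta$. This completes the proof of the theorem. ∎

## VI. Conclusion

A 1D droplet of any atom number can be slowed, stopped or reversed by modulating only the curvature of a harmonic trap. The final velocity is reached exactly, and the excitation stays below a prescribed small level. The least time for this is governed by the static susceptibility (7), and strong or rapid driving cannot improve the leading term. Tuning the interactions changes that term only by replacing $\chi_{\rm fix}$ with the smaller $\chi_{\rm tun}$. At constant interactions, lowering the final excitation from $\varepsilon$ to $\delta$ adds a delay of exact order $\ln(\varepsilon/\delta)$.

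The theorem concerns small $\varepsilon$ at fixed atom number, in a lossless trap with a fixed centre. We have not determined the coefficient of the logarithm, the minimal time for $\delta\ll\varepsilon^{3/2}$, or whether tunable couplings can remove the logarithmic delay.
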